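\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\L{\Lambda}\def\la{\lambda}\def\a{\alpha}\def\e{\varepsilon}
\def\d{{\rm d}}\def\I{\mathcal{I}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\q{\mathsf{q}}\def\one{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\keywords{Cox processes, percolation, covering numbers, Poisson lines}

\begin{document}
\title{Continuum percolation for Cox point processes beyond stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

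\begin{abstract}
Hirsch, Jahnel and Cali proved that Cox percolation has a sub-critical phase if the random intensity measure is stabilizing. First, we show that this phase survives the addition of a second random measure, with arbitrary dependencies, whose mass is controlled by covering numbers. The covering condition cannot be relaxed by any unbounded factor. Second, we verify it for a large class of infinitely divisible measures. This class contains Poisson lines with any directional distribution in any dimension, and in particular Manhattan grids in dimension three and higher. Third, we show for Poisson lines that the rescaled critical intensity tends to that of the Poisson-Boolean model as the radius grows. In the plane, this last result needs a mild regularity assumption on the directions.
\end{abstract}

\maketitle

\section{Introduction}
A Cox point process is a Poisson point process whose intensity measure is random. Its Gilbert graph may percolate at every positive intensity, so the first question about such a model is whether it has a phase transition at all. Hirsch, Jahnel and Cali~\cite{HJC} showed that a mixing property called stabilization guarantees a sub-critical phase. They also showed that it makes the percolation probability universal in the limit of large radii. Later work treated random radii~\cite{JTC} and, under finite-range dependence, sharpness~\cite{HJM}.

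In telecommunication, the intensity measure describes a street system, and long straight streets destroy stabilization. Two such systems have been analyzed, each by its own method. Jahnel, Jhawar and Vu~\cite{JJV} treated the planar Manhattan grid through Hoffman's theorem on stretched lattices~\cite{Hof}. Their sub-critical argument rests on planar duality, and they leave higher dimensions open~\cite[Section 1.4]{JJV}. Very recently, Hirsch and Jahnel~\cite{HJ} established the phase transition for isotropic Poisson lines in the plane, a question raised in~\cite{JJV,HSST}. They also found the critical intensity for large radii up to constant factors. Other directional distributions and dimensions are discussed in~\cite[Section 5]{HJ}, but the main theorems there are planar and isotropic.

\medskip
Our results concern the existence of the phase transition and its asymptotic location. First, we give one criterion that yields the sub-critical phases at low intensity of~\cite{HJC}, \cite{JJV} and~\cite{HJ}. The environment may be the sum of a stabilizing measure and a \emph{thin} one. Thinness bounds the mass of every set by an integral of its covering numbers, and involves no independence. Roughly, it lets a curve of length $n$ carry a density of order $\log n$, and this is exactly the borderline. We prove that Poisson superpositions of measures of linear growth are thin. This covers lines with an arbitrary directional distribution in every dimension, as well as curved fibres.

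Second, we extend the universality theorem of~\cite{HJC} to Poisson lines. This identifies the sharp asymptotic constant in the two-sided bound of~\cite[Corollary 2.3]{HJ}, and gives its analogue in all higher dimensions.

\section{Model definition and main results}
Let $d\ge2$ and let $\L$ be a locally finite random measure on $\R^d$. Given $\L$, let $X^\la$ be a Poisson point process with intensity measure $\la\L$. The Gilbert graph $g_r(X^\la)$ joins points at Euclidean distance less than $r$, and
$$\la_c(r)=\inf\{\la:\,\P(g_r(X^\la)\text{ has an infinite component})>0\}.$$
We put $Q_n(x)=x+[-n/2,n/2]^d$ and $Q_n=Q_n(o)$, and write $|\cdot|$ for volume. The following environments are in general not stabilizing.

\begin{example}[Poisson superpositions]\label{supEx}
Let $\{\mu_i\}$ be a Poisson process on the space of locally finite measures on $\R^d$, with a $\sigma$-finite translation-invariant intensity measure $\nu$. Put $\L=\sum_i\mu_i$.
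\end{example}

\begin{example}[Poisson lines]\label{lineEx}
Let $\q$ be a probability measure on the set of unoriented directions. Take a Poisson process of lines $y+\R u$ with intensity $\q(\d u)\,\d y$, where $\d y$ is Lebesgue measure on $u^\perp$. The \emph{Poisson line measure} $\L(A)$ is the total length of these lines in $A$, so that $\E\L(A)=|A|$. Other line intensities are obtained by scaling. Uniform $\q$ gives the \emph{isotropic} model, and a measure $\q$ carried by the coordinate directions gives a \emph{Manhattan grid}.
\end{example}

\subsection{Phase transitions}
We recall~\cite[Definition 2.3]{HJC}.

\begin{definition}\label{stabDef}
A random measure $\L$ is \emph{stabilizing with rate $\varphi$} if there is a random field $\{R_x\}_{x\in\R^d}$, jointly stationary with $\L$, such that $R(A)=\sup_{y\in A\cap\mathbb Q^d}R_y$ satisfies the following.
\begin{enumerate}
\item $\varphi(n)=\P(R(Q_n)\ge n)$ tends to $0$.
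\item For $n\ge1$, bounded measurable $f\ge0$ and finitely many points $x$ at mutual distances larger than $3n$, the variables $f(\L|_{Q_n(x)})\one\{R(Q_n(x))<n\}$ are independent.
\end{enumerate}
\end{definition}

For bounded $U\subset\R^d$, let $N(U,t)$ be the least number of cubes $Q_t(x)$ that cover $U$. For $\a\in(0,1]$ put
$$\I_{\a,n}(U)=\int_1^nN(U,t)\,t^{\a-1}\,\d t.$$

\begin{definition}\label{thinDef}
A random measure $\L$ is \emph{$\a$-thin} if there is a constant $C_0$ such that, on events whose probability tends to $1$ as $n\to\infty$,
$$\L(U)\le C_0\,\I_{\a,n}(U)\qquad\text{for all Borel sets }U\subset Q_n.$$
\end{definition}

\begin{theorem}\label{subThm}
Let $\L\le\L'+\L''$, where $\L'$ is stabilizing with rate $\varphi$ and $\L''$ is $\a$-thin. The joint law of these measures is arbitrary. Assume that either
\begin{enumerate}
\item $\a<1$, or
\item $\a=1$ and $\varphi(n)=O((\log n)^{-100d^2})$.
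\end{enumerate}
Then $\la_c(r)>0$ for every $r>0$.
\end{theorem}

The case $\L''=0$ is~\cite[Theorem 2.4]{HJC}. The case $\L'=0$ says that every $1$-thin measure has a sub-critical phase. This is optimal in the following sense.

\begin{proposition}\label{optProp}
Let $\psi:[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a stationary $\L$ of finite intensity that satisfies Definition~\ref{thinDef} with $\psi(t)$ in place of $t^{\a-1}$, and for which $\la_c(r)=0$ for every $r>0$.
\end{proposition}

To verify thinness, we use the \emph{linear density} $W(\mu)=\sup_{x\in\R^d,\,t\ge1}\mu(Q_t(x))/t$.

\begin{theorem}\label{thinThm}
If $\int\mu(Q_1)e^{sW(\mu)}\nu(\d\mu)<\infty$ for some $s>0$, then the superposition in Example~\ref{supEx} is $1$-thin.
\end{theorem}

The length measure of a line has $W\le\sqrt d$. Hence the first part of the next result follows at once from Theorems~\ref{subThm} and~\ref{thinThm}.

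\begin{theorem}\label{lineThm}
Let $\L$ be a Poisson line measure and $r>0$. Then $\la_c(r)>0$ for every $\q$. In the isotropic model, also $\la_c(r)<\infty$.
\end{theorem}

The planar isotropic case is~\cite[Theorems 2.1 and 2.2]{HJ}. For finiteness in that case we rely on~\cite{HJ}.

\subsection{Asymptotic results for large radii}
Let $\theta(\la,r)$ be the Palm probability that the origin lies in an infinite component of $g_r(X^\la)$. Let $\bar\theta(\rho)$ be the same probability for a homogeneous Poisson point process of intensity $\rho$ and radius $1$, and let $\bar\la_c$ be the corresponding critical intensity.

\begin{theorem}\label{limThm}
For every Poisson line measure,
$$\liminf_{r\to\infty}r^d\la_c(r)\ge\bar\la_c.$$
Assume in addition that $d\ge3$, or that $d=2$ and arcs of length $t\downarrow0$ have $\q$-measure $O((\log\log(1/t))^{-2})$, uniformly in their position. Then
$$\lim_{r\to\infty}r^d\la_c(r)=\bar\la_c\qquad\text{and}\qquad\lim_{r\to\infty}\theta(\rho r^{-d},r)=\bar\theta(\rho)\quad\text{for all }\rho\ne\bar\la_c.$$
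\end{theorem}

Some assumption is needed in the plane, since parallel lines never percolate there. Ours excludes the planar Manhattan grid, for which we obtain only the lower bound.

After the outline below, Section~\ref{exSec} gives examples and proves Proposition~\ref{optProp}. Section~\ref{ptSec} proves Theorems~\ref{subThm} and~\ref{lineThm}. Sections~\ref{thinSec} and~\ref{limSec} prove Theorems~\ref{thinThm} and~\ref{limThm}.

\subsection{Outline of proofs}
\subsubsection{Phase transition}
We freeze the environment and show that if a long crossing is not very unlikely, then some set violates the covering inequality. At each scale we add up, over all positions and coordinate directions, the logarithmic cost of blocking a flat box. This total is at most a multiple of the mass at the smallest scale, and it is almost decreasing in the scale. Moreover, a box can be blocked in any one of many independent layers. So the total drops by a definite amount wherever crossings are likely. Summing these drops produces the covering integral. The stabilizing part contributes a sparse set of obstacles, which is controlled by a standard two-box recursion as in~\cite{Gou,JTC}.

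\subsubsection{Thinness}
We add up excess masses over dyadic cubes and subtract an allowance at each scale. Defects that heal in this way are familiar from~\cite{Hof,HSST}. One line may affect many cubes, and we account for this with the mixed norms of~\cite{BP}, in the spirit of Finner's inequality~\cite{Fin}.

\subsubsection{Large radii}
For the lower bound, we apply the same two tools to the excess of the environment over a sub-critical constant. For the upper bound, we combine the block events of~\cite{PP} with the deletion of directions introduced in~\cite[Section 3]{HJ}.

\medskip
Below, $c,C>0$ depend only on $d$ and may change from line to line. The integrand of $\I_{\a,n}$ is non-increasing. Hence, for finite $U\subset\Z^d$, $n\ge2$ and $v\ge1$,
\begin{equation}\label{elemEq}
\#U\le C\,\I_{\a,n}(U)\qquad\text{and}\qquad\I_{\a,vn}(U)\le2v\,\I_{\a,n}(U).
\end{equation}

\section{Examples}\label{exSec}
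\subsection{Thin environments}
Consider a stationary Poisson process of curves with finite length intensity. Suppose that, for some constant $C_1$, each curve has length at most $C_1t$ in each cube of side $t\ge1$. This holds for lines, and for segments and circles of arbitrary size. Then the length measure is $1$-thin by Theorem~\ref{thinThm}. It remains so if the curves carry iid weights with an exponential moment.

A shot-noise field with an integrable kernel $k\ge0$ has $W\le\int k$, so it is $1$-thin as well. For kernels of infinite range, stabilization fails~\cite[Section 3]{JTC}.

Finite sums of $1$-thin measures are $1$-thin under any coupling. By Theorem~\ref{subThm}, one may further add the edge length of a Poisson-Voronoi tessellation, whose rate $\varphi$ decays exponentially~\cite[Section 3.1]{HJC}. This gives a sub-critical phase for local streets and highways that depend on each other in any way.

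\subsection{Optimality of the covering condition}
\begin{proof}[Proof of Proposition~\ref{optProp}]
Choose $n_k\ge4^k$ with $\int_1^{\sqrt{n_k}}\psi(t)\,\d t/t\ge2^kk\log n_k$. Let $G_k$ be the length measure on the edges of a uniformly shifted copy of $n_k\Z^d$. Then $\L=\sum_{k\ge1}k\log(n_k)\,G_k$ is stationary and has finite intensity.

For $t\le n_k$ we have $G_k(U)\le CtN(U,t)$. Multiply by $\psi(t)/t$ and integrate up to $\sqrt{n_k}$. This shows that the $k$th term of $\L(U)$ is at most $C2^{-k}\int_1^nN(U,t)\psi(t)\d t$ when $\sqrt{n_k}\le n$. The probability that one of the other grids meets $Q_n$ is at most $\sum_{k:\,\sqrt{n_k}>n}Cn_k^{-1/2}$, which tends to $0$.

Now fix $\la,r>0$. For large $k$, cut each edge of the $k$th grid into intervals with lengths in $[r/4,r/2)$. Call the edge open if each interval contains a point generated by the $k$th term. Given the grid, edges are independent and closed with probability at most $(4n_k/r)n_k^{-\la kr/4}$. So open edges percolate for large $k$, and then so does $g_r(X^\la)$.
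\end{proof}

\section{Proof of phase transitions}\label{ptSec}
\subsection{Existence of sub-critical phase}
On $\Z^d$ we use the maximum norm, and $A^{+t}$ is the set of sites within distance $t$ of $A$. A \emph{path} makes steps of length at most $1$. Given $a:\Z^d\to[0,\infty)$, let sites be independently open, with probability $1-e^{-a(z)}$ at $z$. Put $a(U)=\sum_{z\in U}a(z)$.

Let $m_0,m_1,\dots$ be multiples of $8$ with $m_k\le m_{k+1}\le2m_k$. We always assume that $m_0$ exceeds a large constant depending only on $d$. Put $L_0=1$ and
$$\ell_k=m_k^{3d},\qquad L_{k+1}=\ell_kL_k,\qquad b_k=m_k^2L_k,\qquad\kappa_k=\prod_{j<k}\big(1+2m_j^{-1/2}\big)^{-1}.$$
The scales are \emph{$\a$-admissible} if $\inf_k\kappa_kL_k^{1-\a}>0$. For $\a<1$ we use a large constant sequence $m_k$, and for $\a=1$ we use $m_k=8(k+k_0)^3$ with $k_0$ large. Both choices are admissible.

A \emph{$k$-cube} is a set $B=L_kz+\{0,\dots,L_k-1\}^d$ with $z\in\Z^d$, and $B^+=B^{+L_k}$. Let $A(B)$ be the event that an open path leads from $B$ to a site at distance $L_k$ from $B$. It occurs whenever an open path of diameter at least $3L_k$ meets $B$. Call $B$ \emph{active} if $\P(A(B))\ge\ell_k^{-10d}$.

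Finally, fix a set $D\subset\Z^d$ of obstacles. A $0$-cube is \emph{bad} if it lies in $D$. A $(k+1)$-cube $B$ is \emph{bad} if $B^{+2b_{k+1}}$ contains two bad $k$-cubes at distance larger than $30b_k$. By induction, the state of a $k$-cube $B$ depends only on $D\cap B^{+3b_k}$.

The main ingredient is the following statement about a fixed environment.

\begin{proposition}\label{keyProp}
For $\a$-admissible scales there is $\e>0$ with the following property, for all $a$, $D$ and $K\ge2$. If $B_*$ is an active $K$-cube and $B_*^+$ contains no bad $K$-cube, then there is a non-empty $U\subset B_*^{+2L_K}\setminus D$ with
$$a(U)\ge\e\,\I_{\a,L_K}(U).$$
\end{proposition}

We first deduce Theorem~\ref{subThm} from it.

\begin{corollary}\label{keyCor}
Let $(a,D)$ be random. Suppose that with probability tending to $1$ as $K\to\infty$, the box $[-3L_K,3L_K)^d$ contains no bad $K$-cube, and every non-empty set $U$ of sites in this box with $U\cap D=\emptyset$ satisfies $a(U)<\e\,\I_{\a,L_K}(U)$. Then almost surely there is no unbounded open path.
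\end{corollary}
\begin{proof}
Almost surely the assumption holds for infinitely many $K$. For such $K$, none of the $2^d$ cubes forming $[-L_K,L_K)^d$ is active. Given $(a,D)$, an unbounded open path therefore exists with probability at most $2^d\ell_0^{-10d}<1$. By Kolmogorov's zero-one law, this probability is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subThm}]
For an integer $n_0\ge r$ and $U\subset\Z^d$, let $\tilde U=n_0(U+[0,1)^d)$, and write $\tilde z$ if $U=\{z\}$. Call $z$ open if $X^\la$ meets $\tilde z$, so that $a(z)=\la\L(\tilde z)$. An infinite component of $g_r(X^\la)$ yields an unbounded open path. Put $D=\{z:\L'(\tilde z)>M\}$, and let $p_k$ be the probability that a given $k$-cube is bad.

Badness of a $k$-cube is determined by $\L'$ in the concentric cube of side $n=8n_0b_k$. For two $k$-cubes at distance larger than $30b_k$, the centers are more than $3n$ apart. Apply Definition~\ref{stabDef} with $f$ the sum of the two indicators of badness, each of which vanishes at the zero measure. A union bound over at most $\ell_k^{4d}$ pairs gives
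$$p_{k+1}\le\ell_k^{4d}\big(p_k^2+2\varphi(8n_0b_k)\big).$$
Choose $n_0$ such that $4\ell_k^{4d}\ell_{k+1}^{5d}\varphi(8n_0b_k)\le1$ for all $k$. In case (1) this is possible because $\ell_k$ is constant. In case (2) it is possible because $\ell_k^{4d}\ell_{k+1}^{5d}\le C(k+k_0)^{81d^2}$ and $b_k\ge2^k$. Next choose $M$ such that $p_0\le\ell_0^{-5d}$. By induction $p_k\le\ell_k^{-5d}$, which tends to $0$ in case (2). In case (1) we get $p_{k+1}\le\ell_0^{-d}p_k+o(1)$, so again $p_k\to0$.

We have $N(\tilde U,t)\le n_0^d\#U$ and $N(\tilde U,n_0t)\le2^dN(U,t)$ for $t\ge1$. By thinness and~\eqref{elemEq}, with probability tending to $1$, all $U\subset[-3L_K,3L_K)^d\setminus D$ satisfy
$$a(U)\le\la M\#U+\la C_0\,\I_{\a,6n_0L_K}(\tilde U)\le\la C'\,\I_{\a,L_K}(U).$$
Here $C'$ does not depend on $K$, $U$ or $\la$. Corollary~\ref{keyCor} applies when $\la<\e/C'$.
\end{proof}

\subsection{Proof of Proposition~\ref{keyProp}}
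For an increasing event $A$ put $h(A)=-\log(1-\P(A))\ge\P(A)$. Harris' inequality gives
\begin{equation}\label{harrisEq}
h(A_1\cup\dots\cup A_n)\le h(A_1)+\dots+h(A_n).
\end{equation}

We construct deterministic families $\cV_k$ of active $k$-cubes, going down from $\cV_K=\{B_*\}$. Put
$$V_k=\bigcup_{B\in\cV_k}B^+,\qquad Z_k=\bigcup_{B\text{ bad $k$-cube}}B^+,\qquad s_k=L_k\,\#\cV_k.$$
Given $\cV_{k+1}$, let $\Gamma_k$ be the union of all paths in $V_{k+1}$, open or not, that have diameter at least $L_{k+1}/4$ and meet only active $k$-cubes. Let $\cW_k$ be the family of $k$-cubes that meet $\Gamma_k$, and let $\cV_k$ consist of those members of $\cW_k$ that are not contained in $Z_k$.

Then $V_k$ contains no bad $k$-cube, and $\Gamma_k\subset V_k\cup Z_k$. Since $V_k\subset V_{k+1}^{+L_k}$, we also have $V_0\subset B_*^{+2L_K}\setminus D$ and $V_0\subset\Gamma_k^{+3L_k}$ for $k<K$. We will take $U=V_0$.

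A \emph{$k$-plate} with direction $i$ and corner $x\in\Z^d$ is a box
$$P=\{y\in\Z^d:\ 0\le y_i-x_i\le L_k,\ \ 0\le y_j-x_j<b_k\text{ for }j\ne i\}.$$
Its \emph{class} is the residue of $x$ modulo $b_k/8$, so there are $(b_k/8)^d$ classes. A path in $P$ \emph{traverses} $P$ if it joins the two faces orthogonal to direction $i$. The plate is \emph{crossed} if an open path in $V_k$ traverses it, and $h(P)$ denotes the value of $h$ at this event. For a $k$-cube $B$, define $A'(B)$ like $A(B)$, but with the path required to lie in $V_k$. Summing over all $k$-plates and all $k$-cubes, put
$$H_k=b_k^{1-d}\sum_Ph(P),\qquad J_k=L_k\sum_Bh(A'(B)),\qquad H_{-1}=a(V_0).$$
The proposition follows from three estimates.

\begin{lemma}\label{stepLem}
For $0\le k\le K-2$,
$$H_{k+1}+c\,s_{k+2}\log\ell_k\le(1+C/m_k)H_k+(C/m_k)J_k+s_{k+1}.$$
\end{lemma}

\begin{lemma}\label{sideLem}
For $0\le k\le K$ we have $J_k\le CH_{k-1}+s_k$.
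\end{lemma}

\begin{lemma}\label{covLem}
For $k<K$ and $L_k\le t\le L_{k+1}$ we have $N(V_0,t)\le C(s_k+s_{k+1})/t$. Moreover, $s_0\le\ell_0^{10d}a(V_0)$ and $s_1\le3^dL_1s_0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{keyProp}]
Put $\eta_k=m_k^{-1/2}$ and $\hat H_k=H_k+\eta_kH_{k-1}$. Since $\eta_{k+1}\le\eta_k$ and $m_0$ is large, Lemmas~\ref{stepLem} and~\ref{sideLem} give
$$\hat H_{k+1}+c\,s_{k+2}\log\ell_k\le(1+2\eta_k)\hat H_k+s_k+s_{k+1}.$$
A crossed $0$-plate has an open site of $V_0$ in its lower face, and each site lies in $db_0^{d-1}$ lower faces. Hence $\hat H_0\le(d+1)a(V_0)$. Multiplying the recursion by $\kappa_{k+1}$ and summing yields
$$\sum_{k=0}^{K-2}\kappa_{k+1}\big(c\,s_{k+2}\log\ell_k-s_k-s_{k+1}\big)\le(d+1)a(V_0).$$
For $2\le j\le K$, the coefficient of $s_j$ is at least $\kappa_j(c\log\ell_{j-2}-2)\ge(c/2)\kappa_j\log\ell_j$. Lemma~\ref{covLem} controls $s_0$ and $s_1$. Therefore
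$$\sum_{k=0}^K\kappa_ks_k\log\ell_k\le C'a(V_0),$$
where $C'$ depends only on $d$ and $m_0$. As $s_K>0$, the set $V_0$ is non-empty. Finally, Lemma~\ref{covLem} gives
$$\I_{\a,L_K}(V_0)\le C\sum_{k<K}L_k^{\a-1}(s_k+s_{k+1})\log\ell_k.$$
By admissibility, $L_k^{\a-1}$ is at most a fixed multiple of $\kappa_k\le2\kappa_{k+1}$. The last two displays thus prove the claim.
\end{proof}

For the three lemmas, we need some properties of the construction. Put $\delta_k=\ell_k^{-7d}$.

\begin{lemma}\label{basicLem}
In {\rm(1)} and {\rm(2)}, let $k<K$ and let $R\subset\Z^d$ meet $V_{k+1}$ and have diameter at most $b_{k+1}$.
\begin{enumerate}
\item $\diam(Z_k\cap R)\le40b_k$.
\item There is an increasing event $E_k(R)$ with $h(E_k(R))\le\delta_k$, outside which every open path in $R\cap V_{k+1}$ of diameter at least $L_{k+1}/4$ lies in $\Gamma_k$.
\item If $1\le k\le K$ and $B\in\cV_k$, then with probability at least $\ell_k^{-5d}$ the set $B^+$ contains an open path of diameter at least $L_k/4$.
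\item A path that stops on first reaching distance $b_k/4$ from its starting point contains, for every class, a subpath that traverses a $k$-plate of that class.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $R$ meets a $(k+1)$-cube $B$ that is not bad. All bad $k$-cubes contributing to $Z_k\cap R$ lie in $B^{+2b_{k+1}}$, so they are within distance $30b_k$ of each other.

(2) Let $E_k(R)$ be the union of the events $A(B)$ over the inactive $k$-cubes $B$ that meet $R$. There are at most $\ell_k^{2d}$ of them, so~\eqref{harrisEq} gives $h(E_k(R))\le2\ell_k^{-8d}$. Outside $E_k(R)$, a path as in the statement meets only active $k$-cubes.

(3) On $A(B)$, open paths cross both $\{\dist(\cdot,B)\le L_k/4\}$ and $\{L_k/2\le\dist(\cdot,B)\le L_k\}$. These two events are independent, so one of them has probability at least $\P(A(B))^{1/2}$.

(4) Some coordinate $i$ runs through an interval of length $b_k/4\ge b_k/8+L_k$. This interval contains $[x_i,x_i+L_k]$ for some $x_i$ of the prescribed residue. Each other coordinate stays in an interval of length $b_k/2$, which lies in $[x_j,x_j+b_k)$ for some $x_j$ of the prescribed residue.
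\end{proof}

In the remaining proofs we write $m,\ell,L,b$ for the values at index $k$, and $L',b'$ for those at index $k+1$.

\begin{proof}[Proof of Lemma~\ref{stepLem}]
\emph{Step 1: independent layers.} Let $P'$ be a $(k+1)$-plate that meets $V_{k+1}$, with direction $i$ and corner $x$. For integers $0\le t\le L'-L$, consider the layer
$$S_t=\{y\in P':\,t\le y_i-x_i\le t+L\}.$$
Let $F_t$ be the event that an open path in $V_k\cap S_t$ traverses $S_t$ in direction $i$, and put
$$G(P')=\frac1{L'-42b}\sum_th(F_t).$$
Call $t$ \emph{clean} if $S_t\cap Z_k=\emptyset$. By Lemma~\ref{basicLem}(1), the other values lie in an interval of at most $41b$ integers. So there are at least $L'-42b$ clean values, and at least $\ell/4$ in each residue class modulo $2L$.

Choose a residue class in which the mean of $h(F_t)$ over the clean $t$ is at most $G=G(P')$. Let $F$ be the intersection of the corresponding events $F_t$, and $p=\P(F)$. These layers are disjoint. By the arithmetic-geometric mean inequality and Jensen's inequality,
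$$p\le(1-e^{-G})^{\ell/4}.$$
In particular $h(F)\le G$. Also, since $p\log(1/p)\le1-p$,
$$\tfrac\ell4\,e^{-G}\le\log(1/p)\le(1-p)\big(1+\log(1/p)\big).$$
If $p\ge\delta_k$, this gives $h(F)\le G-\frac12\log\ell$.

By Lemma~\ref{basicLem}(2), a crossing of $P'$ implies $F\cup E_k(P')$. Call $P'$ \emph{heavy} if it is crossed with probability at least $2\delta_k$. In that case $p\ge\delta_k$. We conclude that
\begin{equation}\label{plateEq}
h(P')+\tfrac12\log\ell\cdot\one\{P'\text{ heavy}\}\le G(P')+\delta_k.
\end{equation}

\emph{Step 2: the cost of a layer.} Consider a path that realizes $F_t$. Suppose first that its diameter is at most $mL$. Fix any translate of $(b-mL)\Z^{d-1}$ in $\Z^{d-1}$. Then the path crosses a $k$-plate that has direction $i$ and the same range of $i$th coordinates as $S_t$, and whose other corner coordinates lie in this translate.

Suppose next that the diameter exceeds $mL$, and fix any residue $u$ modulo $mL$. Then the path visits a site $y$ with $y_j\equiv u$ for some $j\ne i$, and $A'(B)$ occurs for the $k$-cube $B$ containing $y$. A given $k$-cube contains such a site for at most a fraction $d/m$ of the residues $u$.

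Apply~\eqref{harrisEq}, and average over the translate and over $u$. This gives
$$h(F_t)\le(b-mL)^{1-d}\sum_Ph(P)+\frac dm\sum_{B\cap S_t\ne\emptyset}h(A'(B)),$$
where $P$ runs over the $k$-plates that meet $S_t$ and share its direction and range. A given $P$ appears for at most $L'(b'+b)^{d-1}$ pairs $(P',t)$. A given $B$ appears for at most $CL'L(b')^{d-1}$ pairs. Therefore
\begin{equation}\label{sumEq}
(b')^{1-d}\sum_{P'}G(P')\le(1+C/m)H_k+(C/m)J_k.
\end{equation}

\emph{Step 3: counting heavy plates.} Fix $B\in\cV_{k+2}$ and a class of $(k+1)$-plates. At most $\ell_{k+1}^d$ plates of this class meet $B^+$, and
$$\ell_{k+2}^{-5d}>\delta_{k+1}+2\ell_{k+1}^d\delta_k.$$
By Lemma~\ref{basicLem}(2) and (3), there is thus a configuration with two properties. First, $B^+\cap\Gamma_{k+1}$ contains an open path of diameter at least $L_{k+2}/4$. Second, every crossed plate of the given class that meets $B^+$ is heavy.

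On this path choose $\lfloor L_{k+2}/(20b')\rfloor$ sites that are spaced by $5b'$ in one coordinate. By Lemma~\ref{basicLem}(1), at most $9$ of them are within distance $b'$ of $Z_{k+1}\cap B^+$. From each of the others, follow the path until it reaches distance $b'/4$. These pieces lie in $V_{k+1}$. By Lemma~\ref{basicLem}(4), each crosses a plate of the given class. These plates are heavy, and they are distinct because their diameter is less than $b'$.

Summing over the classes, at least $cL_{k+2}(b')^{d-1}$ heavy plates meet $B^+$. A plate meets $B^+$ for at most $4^d$ cubes $B$. Hence there are at least $c\,s_{k+2}(b')^{d-1}$ heavy plates.

Now sum~\eqref{plateEq} over the plates that meet $V_{k+1}$, of which there are at most $Cs_{k+1}(b')^{d-1}$. All other plates have $h(P')=0$. Together with~\eqref{sumEq} and $C\delta_k\le1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sideLem}]
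Clearly $J_0\le a(V_0)$, so we bound $J_{k+1}$. Only the $(k+1)$-cubes $B\subset V_{k+1}$ contribute, and there are at most $3^d\#\cV_{k+1}$ of them. By Lemma~\ref{basicLem}(1), at least $L'/4$ integers $t\in[1,L'/2]$ differ by more than $b$ from $\dist(y,B)$ for all $y\in Z_k\cap B^+$. Fix such a $t$ and a class of $k$-plates.

On $A'(B)\setminus E_k(B^+)$, an open path in $\Gamma_k\cap B^+$ leads from $B$ to distance $L'$. Start at a site of this path at distance $t$ from $B$, and follow it until it has moved by $b/4$. This piece avoids $Z_k$, so it lies in $V_k$. By Lemma~\ref{basicLem}(4), it crosses a plate of the given class on which $|\dist(\cdot,B)-t|\le2b$. A given plate has this property for at most $5b$ values of $t$. Applying~\eqref{harrisEq} and averaging over $t$ and the class, we get
$$h(A'(B))\le\delta_k+\frac{20b}{L'}\Big(\frac8b\Big)^d\sum_{P\cap B^+\ne\emptyset}h(P).$$
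Multiply by $L'$ and sum over $B$. Each plate is counted at most $4^d$ times, and $3^d\delta_k\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{covLem}]
By Lemma~\ref{basicLem}(1), each $B^+$ with $B\in\cV_{k+1}$ contains at most $(41m^2)^d\le\ell$ members of $\cW_k\setminus\cV_k$. Hence $L\,\#\cW_k\le s_k+s_{k+1}$.

Take a maximal subset of $\Gamma_k$ with mutual distances larger than $3t$. From each of its sites, a path in $\Gamma_k$ leads to distance $\lceil t/8\rceil$. Stopped there, it meets at least $t/(8L)$ members of $\cW_k$, and different sites give different cubes. So the subset has at most $8(s_k+s_{k+1})/t$ sites. All of $V_0\subset\Gamma_k^{+3L}$ lies within distance $6t$ of them, which proves the first claim.

An active site $z$ has $a(z)\ge\ell_0^{-10d}$, which gives the bound on $s_0$. Now let $B\in\cV_1$. Since $\ell_1^{-5d}>\delta_0$, Lemma~\ref{basicLem}(2) and (3) show that $\Gamma_0\cap B^+$ has diameter at least $L_1/4>40b_0$. By Lemma~\ref{basicLem}(1), it contains a site outside $Z_0$, that is, a member of $\cV_0$. Thus $\#\cV_1\le3^d\#\cV_0$.
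\end{proof}

\subsection{Existence of super-critical phase}
We use an exploration similar to those for long sticks in~\cite{Bro}. A zigzag in the third coordinate ensures that different steps use different lines.

\begin{proof}[Proof of Theorem~\ref{lineThm}, finiteness]
For $d=2$ this is~\cite[Theorem 2.1]{HJ}, so let $d\ge3$ and $n\ge r$. For $z\in\Z^2$ put $x_z=100n(z_1,z_2,\pi_z,0,\dots,0)$, where $\pi_z\in\{0,1\}$ is the parity of $z_1+z_2$. Write $\mathsf B_z(t)$ for the Euclidean ball of radius $t$ around $x_z$. For a nearest-neighbor edge $e=\{z,z'\}$, let $\mathcal L_e$ be the set of lines that meet both $\mathsf B_z(2n)$ and $\mathsf B_{z'}(2n)$. Such a line has length at most $8n$ in each of the slabs $\{|y_3|\le2n\}$ and $\{|y_3-100n|\le2n\}$. So it meets no third ball, and the sets $\mathcal L_e$ are disjoint.

A line in $\mathcal L_e$ is \emph{full} if every interval of length $r/4$ on it that lies within distance $200n$ of $\{x_z,x_{z'}\}$ contains a Cox point. A \emph{seed} at $z$ is a segment of length $n$ in $\mathsf B_z(3n/2)$ in which every interval of length $r/4$ contains a Cox point. Given a seed $\sigma$ at $z$, the edge $e=\{z,z'\}$ \emph{succeeds} if some full line passes within distance $r/4$ of $\sigma$ and meets $\mathsf B_{z'}(n)$. This line lies in $\mathcal L_e$. It provides a seed at $z'$ that is connected to $\sigma$ in $g_r(X^\la)$.

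Let $y$ be the midpoint of $\sigma$. The directions $u$ for which $y+\R u$ meets $\mathsf B_{z'}(n/4)$ form a cap of radius at least $c$. Any line with such a direction that passes within distance $r/4$ of $\sigma$ meets $\mathsf B_{z'}(n)$. For fixed $u$, these lines have measure at least $cr^{d-2}n\sin\angle(u,\sigma)$. Integrating over the cap gives at least $cr^{d-2}n$, uniformly in $\sigma$.

Choose $n$ large, and then $\la$ so large that each line is full with probability at least $1/2$. Then each edge succeeds with probability at least $3/4$, whatever the seed. With positive probability, a line outside $\bigcup_e\mathcal L_e$ provides a seed at the origin. From there, examine one at a time the unexamined edges that lead from a site with a seed to a site without one. Each step uses a new set $\mathcal L_e$, so it succeeds with conditional probability at least $3/4$. The explored set therefore dominates a cluster of super-critical bond percolation on $\Z^2$, and it is infinite with positive probability.
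\end{proof}

\section{Proof of Theorem~\ref{thinThm}}\label{thinSec}
Let $\xi_1,\dots,\xi_N$ be independent random elements, and let $\E_i$ denote integration over $\xi_i$. For a function $Y\ge0$ of these elements and weights $w\in[0,\infty)^N$, put
$$T_iY=w(i)\log\E_i\,e^{Y/w(i)}\qquad\text{and}\qquad\Phi_w(Y)=T_1\cdots T_NY.$$
We allow $w(i)=0$ only if $Y$ does not depend on $\xi_i$, and then $T_i$ is the identity. Any positive value of $w(i)$ would give the same result in that case.

\begin{lemma}\label{mixLem}
Let $B\subset\Z^d$ be a cube of side $n=2^p\ge2$, and let $\beta>0$. For $z\in B$, let $Y_z$ and $w_z$ be as above with $\Phi_{w_z}(Y_z)\le\beta$. Assume that $\sum_{z\in B'}w_z(i)\le\beta t$ for all $i$, all $t$ and all cubes $B'\subset B$ of side $t$. Then, with probability at least $1-1/n$,
$$\sum_{z\in U}Y_z\le C\beta\,\I_{1,n}(U)\qquad\text{for all }U\subset B.$$
\end{lemma}

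Again we first show how the lemma is applied.

\begin{proof}[Proof of Theorem~\ref{thinThm}]
Fix a cube $B$ as in the lemma. Put $v_z(\mu)=\mu(z+[0,1)^d)$, $Y_z=\L(z+[0,1)^d)$ and $W'=\lfloor W\rfloor+1$.

Suppose first that $((v_z)_{z\in B},W')$ takes only finitely many values $(v(i),W_i)$ with $v(i)\ne0$. Let $\nu_i<\infty$ be their $\nu$-measures. Then $Y_z=\sum_i\xi_iv_z(i)$, where the $\xi_i$ are independent Poisson variables with means $\nu_i$. Choose $w_z(i)=v_z(i)/(sW_i)$. Over a cube of side $t$, these weights sum to at most $t/s$. Moreover,
$$\Phi_{w_z}(Y_z)=\sum_i\nu_iv_z(i)\frac{e^{sW_i}-1}{sW_i}\le e^s\int\mu(Q_1)e^{sW(\mu)}\nu(\d\mu).$$
So Lemma~\ref{mixLem} applies, with $\beta$ independent of $B$.

In general, discard the measures with $W'>j$ and round each $v_z$ down to a multiple of $2^{-j}$. Then only finitely many values remain, and both bounds persist. The resulting variables increase to $Y_z$ as $j\to\infty$. Hence the conclusion of the lemma holds for $Y_z$.

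Finally, given $n\ge2$, take $B$ of side $2^p\in[2n,4n)$ such that its unit cubes cover $Q_n$. For a Borel set $U\subset Q_n$, let $\hat U$ be the set of sites whose unit cube meets $U$. Then $\L(U)\le\sum_{z\in\hat U}Y_z$, and $N(\hat U,t)\le2^dN(U,t)$ for $t\ge1$. By~\eqref{elemEq}, $\L$ is $1$-thin.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mixLem}]
After doubling $\beta$, we may replace the zero weights by small positive ones. Applying Jensen's and H\"older's inequalities in each coordinate gives
\begin{equation}\label{holderEq}
\E Y\le\Phi_w(Y)\qquad\text{and}\qquad\Phi_{w+w'}(Y+Y')\le\Phi_w(Y)+\Phi_{w'}(Y').
\end{equation}
Let $v\ge\max_iw(i)$. Then $\exp(\Phi_w(Y)/v)$ is obtained from $e^{Y/v}$ by taking $L^{v/w(i)}$-norms in successive coordinates. All exponents are at least $1$, so this iterated norm satisfies the triangle inequality. For $y,\gamma\ge0$ we have $e^{(y-\gamma)_+}\le(1-e^{-\gamma})+e^{-\gamma}e^y$. Therefore
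\begin{equation}\label{cutEq}
\exp\big(\Phi_w((Y-\gamma v)_+)/v\big)-1\le e^{-\gamma}\big(\exp(\Phi_w(Y)/v)-1\big).
\end{equation}

Take $\gamma=2^d$ and subdivide $B$ dyadically. Put $\Delta(\{z\})=(Y_z-\gamma\beta)_+$. For a dyadic cube $B'$ of side $2^j$ with children $B''$, put
$$\Delta(B')=\Big(\sum_{B''}\Delta(B'')-\gamma\beta2^j\Big)_+.$$
Let $w_{B'}=\sum_{z\in B'}w_z$, and let $x_j$ be the maximum of $\Phi_{w_{B'}}(\Delta(B'))/(\beta2^j)$ over the dyadic cubes of side $2^j$. Then $x_0\le1$. If $x_{j-1}\le1$, then~\eqref{holderEq} and~\eqref{cutEq} with $v=\beta2^j$ give
$$x_j\le e^{-\gamma}\big(\exp(2^{d-1}x_{j-1})-1\big)\le e^{-\gamma}\exp(2^{d-1})\,x_{j-1}\le x_{j-1}/2.$$
Hence $x_p\le1/n$ and $\E\Delta(B)\le\beta$. So $\Delta(B)\le\beta n$ with probability at least $1-1/n$.

Let $N_j(U)$ be the number of dyadic cubes of side $2^j$ that meet $U$. Induction over the levels shows that, for every $U\subset B$,
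$$\sum_{z\in U}Y_z\le\Delta(B)+\gamma\beta\sum_{j=0}^p2^jN_j(U).$$
If $U\ne\emptyset$, the last sum is at least $n$. It is also at most $C\I_{1,n}(U)$, because $N_j(U)\le2^dN(U,t)$ for $t\le2^j$ and $N_0(U)\le2^dN_1(U)$.
\end{proof}

\section{Proof of Theorem~\ref{limThm}}\label{limSec}
Let $\la=\rho r^{-d}$ and $\L_r(A)=r^{-d}\L(rA)$. After scaling by $1/r$, we study $g_1(X)$ for a Cox process $X$ with intensity measure $\rho\L_r$. A single line contributes at most $r^{1-d}\sqrt d\,t$ to the $\L_r$-mass of a cube $A$ of side $t$. By Campbell's formulas, as $r\to\infty$,
\begin{equation}\label{concEq}
\operatorname{Var}\L_r(A)\le r^{1-d}\sqrt d\,t|A|\to0\qquad\text{and}\qquad\E e^{v\L_r(A)}\to e^{v|A|}\quad\text{for all }v>0.
\end{equation}
The variance bound persists if all lines with directions in a given set are deleted.

We use three classical facts about a homogeneous Poisson point process $\Pi$ of intensity $\rho'$ and the graph $g_{r'}(\Pi)$, see~\cite[Chapters 9 and 10]{Pen} and~\cite{PP}.
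\begin{enumerate}
\item[(a)] If $\rho'(r')^d<\bar\la_c$, the size of the component of a typical point has exponential tails.
\item[(b)] If $\rho'(r')^d>\bar\la_c$, then with probability tending to $1$ as $n\to\infty$, the graph $g_{r'}(\Pi\cap Q_{4n})$ has exactly one component of diameter at least $n$, and this component comes within distance $r'$ of every face of $Q_{4n}$.
\item[(c)] The function $\bar\theta$ is continuous on $(\bar\la_c,\infty)$.
\end{enumerate}
We take $\Pi$ independent of the lines. We also partition $\R^d$ into cubic \emph{cells} $S$ of side $\zeta$, where $1/\zeta$ is a large integer.

\begin{proof}[Proof of Theorem~\ref{limThm}, lower bound]
Let $\rho<\bar\la_c$. Choose $\rho'>\rho$ and $\zeta$ such that $r'=1+2\zeta\sqrt d\le2$ and $\rho'(r')^d<\bar\la_c$. Put $y_S=(\rho\L_r(S)-\rho'|S|)_+$. Given the lines, declare cells \emph{defective} independently of each other and of $\Pi$, with probabilities $1-e^{-y_S}$. We can couple the processes so that every cell that meets $X$ either meets $\Pi$ or is defective.

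Group the cells into \emph{blocks} of large integer side $n$. Group the blocks into cubes of side $3n$, which we regard as the sites of $\Z^d$. A block is \emph{crossed} if a path of $g_{r'}(\Pi)$ leads from it to distance at least $n/2$ in the maximum norm.

Suppose that an unbounded path of $g_1(X)$ visits a block, and that neither this block nor any neighbor contains a defective cell. Replacing the points of the path by points of $\Pi$ in the same cells shows that the block is crossed. So if $g_1(X)$ percolates, there is an unbounded sequence of blocks, with steps of at most three blocks, each of which is crossed or contains a defective cell. The sites that contain these blocks form an unbounded path.

Let $\beta>0$. The sites that contain a crossed block form a field with a range of dependence that is bounded in $n$. By (a), its density tends to $0$ as $n\to\infty$. By~\cite[Theorem 0.0]{LSS}, such a field is dominated by an iid field whose density also tends to $0$. Fix $n$ such that this density is at most $1-e^{-\beta}$. It remains to exclude unbounded open paths in the model of Section~\ref{ptSec} with $D=\emptyset$ and
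$$a(z)=\beta+Y_z,\qquad\text{where }Y_z=\sum_{S\text{ in site }z}y_S.$$

Fix a cube of sites. Split the lines that meet it according to the set of its sites that they meet. This gives finitely many independent Poisson processes $\xi_i$. Put $w_z(i)=\beta$ if the lines of $\xi_i$ meet $z$, and $w_z(i)=0$ otherwise. A line meets at most $dt$ sites of a cube of side $t$, so these weights sum to at most $d\beta t$ there. Moreover, $\Phi_{w_z}(Y_z)=\beta\log\E e^{Y_z/\beta}$. By~\eqref{concEq}, $Y_z\to0$ in probability and $e^{Y_z/\beta}$ is uniformly integrable as $r\to\infty$. Hence $\Phi_{w_z}(Y_z)\le\beta$ for all large $r$, whatever the cube.

For such $r$, Lemma~\ref{mixLem} and~\eqref{elemEq} show that with probability tending to $1$ as $K\to\infty$, all $U\subset[-3L_K,3L_K)^d$ satisfy $a(U)\le C\beta\,\I_{1,L_K}(U)$. If $\beta$ was chosen with $C\beta<\e$, then Corollary~\ref{keyCor} applies. Thus $\theta(\rho r^{-d},r)=0$ and $r^d\la_c(r)\ge\rho$ for all large $r$.
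\end{proof}

\begin{proof}[Proof of Theorem~\ref{limThm}, upper bound and percolation probability]
For a plane $E$ through the origin, put $\omega(t)=\sup_{e\in E\setminus\{o\}}\q\{u:\angle(u,e)\le t\}$. We can choose $E$ such that
\begin{equation}\label{modEq}
\sum_{k\ge0}\omega\big(\exp(-(4/3)^k)\big)<\infty.
\end{equation}
For $d=2$ this follows from the assumption. For $d\ge3$, a uniformly random plane makes an angle of at most $t$ with a given direction with probability at most $Ct$. So the sum has finite expectation. After a rotation, $E=\R^2\times\{0\}^{d-2}$.

Let $\rho>\bar\la_c$. Choose $\rho'<\rho$ and $\zeta$ such that $r'=1-2\zeta\sqrt d>0$ and $\rho'(r')^d>\bar\la_c$. Call a cell \emph{rich} if $\rho\L_r(S)\ge\rho'|S|$. We couple the processes so that every rich cell that meets $\Pi$ also meets $X$. A site $z\in\Z^2\subset E$ is \emph{good} if the event in (b) occurs in $Q_{4n}(nz)$ and all cells in this cube are rich. Otherwise it is \emph{poor}. The large components of good nearest neighbors intersect. So an infinite nearest-neighbor cluster of good sites gives an infinite connected subgraph of $g_{r'}(\Pi)$ within rich cells, and hence an infinite component of $g_1(X)$.

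The following recursion is adapted from~\cite[Proposition 3.2]{HJ}. Put $t_k=\lceil\exp((3/2)^{k+k_1})\rceil$, $T_0=1$ and $T_{k+1}=t_kT_k$. Let $F_k(z)$ be the event that a path of poor sites, with diagonal steps allowed, leads from $\{z\}^{+T_k}$ to distance $2T_k$ from $z$. Then $F_{k+1}(o)$ implies $F_k(z_1)\cap F_k(z_2)$ for one of at most $Ct_k^4$ pairs in $T_k\Z^2$ at distance at least $T_{k+1}/2$.

These two events depend on $\Pi$ and on the lines in the disjoint cubes $Q_{8nT_k}(nz_1)$ and $Q_{8nT_k}(nz_2)$. A line that meets both cubes makes an angle of at most $C/t_k$ with $z_1-z_2$. Deleting all lines with such directions can only create poor sites, and it makes the two events independent. Put $\sigma_k=\sum_{j\ge k}\omega(C/t_j)$. Let $q_k$ be the supremum of $\P(F_k(o))$ over all models in which a set of directions of $\q$-measure at most $\sigma_k$ has been deleted. Then
$$q_{k+1}\le Ct_k^4q_k^2,\qquad\text{and hence}\qquad q_k\le(C'q_0)^{2^k},$$
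where $C'<\infty$ depends only on $d$ and $k_1$. By~\eqref{modEq}, we can fix $k_1$ such that $\rho(1-\sigma_0)>\rho'$.

Let $q$ be the supremum of the probability that $o$ is poor, over the models that define $q_0$. Then $q_0\le9q$. By (b) and~\eqref{concEq}, $q$ is arbitrarily small if first $n$ and then $r$ is large.

Suppose that $o$ is not in an infinite good cluster. Then $o$ is poor or is surrounded by a circuit of poor sites. If the diameter of this circuit lies in $[8T_k,8T_{k+1})$, then $F_k(z)$ occurs for one of at most $Ct_k^2$ sites $z\in T_k\Z^2$. If the diameter is less than $8$, there is a poor site within distance $8$ of $o$. So the probability that $o$ is not in an infinite good cluster is at most
$$\chi=Cq+C\sum_{k\ge0}t_k^2(9C'q)^{2^k},$$
which tends to $0$ with $q$. In particular, $r^d\la_c(r)\le\rho$ for large $r$.

With probability at least $\bar\theta(\rho'(r')^d)-\chi$, the origin lies both in an infinite good cluster and in an infinite component of $g_{r'}(\Pi\cup\{o\})$. It is then within distance less than $r'$ of the large component in $Q_{4n}$. So every point of the cell $S_o$ of the origin is within distance less than $1$ of an infinite component of $g_1(X)$. By the Mecke formula, $|S_o|\theta(\la,r)$ is the expected $\L_r$-measure of the points of $S_o$ with this property. Therefore
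$$\theta(\la,r)\ge\bar\theta(\rho'(r')^d)-\chi-\E\big|\L_r(S_o)/|S_o|-1\big|.$$
Let $r\to\infty$, then $n\to\infty$, and finally $\rho'(r')^d\uparrow\rho$. By (c), $\liminf_{r\to\infty}\theta(\rho r^{-d},r)\ge\bar\theta(\rho)$. The matching bound $\limsup_{r\to\infty}\theta(\rho r^{-d},r)\le\bar\theta(\rho)$ is the first part of~\cite[Theorem 2.9]{HJC}. It needs no stabilization, only convergence to the Poisson point process in bounded windows, which follows from~\eqref{concEq}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} A.~Benedek and R.~Panzone. The space $L^p$, with mixed norm. \emph{Duke Math. J.}, 28, 1961.
\bibitem{Bro} E.~I.~Broman. Higher-dimensional stick percolation. \emph{J. Stat. Phys.}, 186, 2022.
\bibitem{Fin} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20, 1992.
\bibitem{Gou} J.-B.~Gou\'er\'e. Subcritical regimes in some models of continuum percolation. \emph{Ann. Appl. Probab.}, 19, 2009.
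\bibitem{HSST} M.~R.~Hil\'ario, M.~S\'a, R.~Sanchis and A.~Teixeira. A new proof for percolation phase transition on stretched lattices. arXiv:2311.14644.
\bibitem{HJ} C.~Hirsch and B.~Jahnel. A nontrivial phase transition for isotropic Poisson line Cox percolation. arXiv:2612.13031, 2026.
\bibitem{HJC} C.~Hirsch, B.~Jahnel and E.~Cali. Continuum percolation for Cox point processes. \emph{Stochastic Process. Appl.}, 129, 2019. arXiv:1710.11407.
\bibitem{HJM} C.~Hirsch, B.~Jahnel and S.~Muirhead. Sharp phase transition for Cox percolation. arXiv:2203.01251.
\bibitem{Hof} C.~Hoffman. Phase transition in dependent percolation. \emph{Comm. Math. Phys.}, 254, 2005.
\bibitem{JJV} B.~Jahnel, S.~K.~Jhawar and A.~D.~Vu. Continuum percolation in a nonstabilizing environment. \emph{Electron. J. Probab.}, 28, 2023.
\bibitem{JTC} B.~Jahnel, A.~T\'obi\'as and E.~Cali. Phase transitions for the Boolean model of continuum percolation for Cox point processes. arXiv:2003.06206.
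\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.}, 25, 1997.
\bibitem{Pen} M.~D.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{PP} M.~D.~Penrose and A.~Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.}, 28, 1996.
\end{thebibliography}
\end{document}
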